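\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}[1]{\widehat{\ZZ_{#1}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Limit-(quasi-)periodic tilings as model sets:\\
short proofs with explicit windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baake, Moody and Schlottmann showed that a three-letter chain, the chair tiling
and the chain $a\to aab$, $b\to abab$ are model sets whose internal spaces are
$p$-adic or mixed real and $p$-adic. We give a short proof by writing down a
formula for each structure. For the chair, the formula is the sign of a sine.
For the two-letter chain, it comes from a single set equation for the region on
one side of the lifted staircase. In each case the window boundaries lie in at
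most three points or continuous graphs, and so have measure zero. The
diffraction of the limit-periodic examples then follows from Parseval's
identity.
\end{abstract}

\section{Introduction}

A substitution tiling whose inflation factor is not a unit may have pure point
diffraction on a module that is not finitely generated. No Euclidean internal
space can account for such a spectrum. Baake, Moody and Schlottmann \cite{BMS}
saw that the projection method, in the generality given to it by Meyer
\cite{Meyer}, can still apply once the internal space has a $p$-adic factor.
They proved this for three examples.

The chair tiling has since been treated in several ways. E.~A.~Robinson
\cite{EAR} related it to the $2$-adic odometer. Lee and Moody \cite{LM} extended
Dekking's coincidence criterion \cite{Dekking} to a general theorem on lattice
substitutions. Baake and Grimm \cite{BG} decoupled its four fixed point
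equations and solved them by infinite unions of cosets. The example with a mixed
internal space is the hardest of the three. In \cite{BMS}, its windows are the
attractor of an iterated function system, and the measure of their boundaries is
left open. Such windows are now covered by the theory of non-unit Pisot
substitutions \cite{Sing,MT}. The closest explicit results we know concern
quadratic $\beta$-tiles \cite{MS,HS}, whose boundaries are found with the help
of a boundary graph.

Our purpose is to prove the result of \cite{BMS} without these tools. We compute
the tile at a point directly from the position of that point in internal space,
and read off the properties of the windows from the formula.

We first fix the terminology. A {\em cut and project scheme} consists of a
locally compact Abelian group $G$ and a discrete, cocompact subgroup
\begin{equation}
  L \;=\; \{(x,x^\star) \mid x\in M\} \;\subset\; \RR^d\times G ,
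\end{equation}
where $M$ is a subgroup of $\RR^d$, here always countable, and
$x\mapsto x^\star$ is a homomorphism with dense image. A window
$\Omega\subset G$ selects the set
$\Lambda(\Omega)=\{x\in M\mid x^\star\in\Omega\}$. The two conditions of
interest are these.
\begin{itemize}
\item[\bf W1] $\Omega$ is non-empty, compact, and the closure of its interior.
\item[\bf W2] $\partial\Omega$ is a null set for the Haar measure of $G$.
\end{itemize}
Under {\bf W1}, $\Lambda(\Omega)$ is a {\em model set}. As in \cite{BMS}, it is
called {\em regular} if $\partial\Omega\cap M^\star=\emptyset$; the usual word
today is generic.

We record a tiling as a {\em colouring} $w:M\to{\cal A}\cup\{0\}$. Here
${\cal A}$ is the finite set of tile types that occur, $w(x)$ is the type of the
tile with reference point $x$, and $w(x)=0$ if there is no such tile. A
{\em patch} is the restriction of $w$ to a ball. Two colourings are {\em locally
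isomorphic} (LI) if they have the same patches up to translation. A colouring is
{\em repetitive} if each of its patches recurs in every sufficiently large ball.

\medskip\noindent
{\bf Theorem.} {\em Consider the following tilings and internal spaces:
\begin{itemize}
\item[\rm (i)] the chain $a\to ab$, $b\to abc$, $c\to abcc$ with tile lengths
 $1,2,3$, and $G=\Zp3$;
\item[\rm (ii)] the chair tiling, and $G=\Zp2\times\Zp2$;
\item[\rm (iii)] the chain $a\to aab$, $b\to abab$ with tile lengths
 $1,\sqrt2$, and
 \[ G=\RR\times\varprojlim\,\ZZ[\sqrt2\,]/(2+\sqrt2\,)^n\,\ZZ[\sqrt2\,]. \]
\end{itemize}
In each case there are windows in $G$, one for each tile type, which satisfy
{\bf W1} and {\bf W2}, and whose model sets are regular and together form a
colouring locally isomorphic to the tiling. In cases {\rm (i)} and {\rm (ii)},
every member of the LI class has pure point diffraction, whatever scattering
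strengths are given to the tile types.}

\medskip
This is the result of \cite{BMS}, with {\bf W2} added in case (iii). The period
doubling chain and the Robinson tiling, for which the model set property is
stated there without proof, are treated in Section~\ref{comments}.

\section{$p$-adic groups and locally constant colourings}\label{general}

We write $\Zp p=\varprojlim\ZZ/p^n\ZZ$ for the compact group of $p$-adic
integers, and $|y|_p=p^{-k}$ if $p^k$ is the largest power of $p$ dividing
$y\ne0$. The function $|y|_p$ is locally constant away from $0$. Since $\ZZ^d$
is a lattice in $\RR^d$ and is dense in the compact group $G=(\Zp p)^d$, the
choice $M=\ZZ^d$, $x^\star=x$ is a cut and project scheme.

Our three examples are fixed points of primitive substitutions, grown from a
seed around the origin that occurs in some supertile. Any patch of such a tiling
lies in an image of the seed, hence in a supertile, and hence, by primitivity,
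in every supertile of some level. The tiling is made of supertiles of that
level, so it is repetitive. Its patches are precisely those found in supertiles.

The following observation turns a formula into a model set. For profinite $G$,
it is the reasoning familiar from Toeplitz sequences; compare \cite{BJL}.

\medskip\noindent
{\bf Lemma.} {\em Let $w$ be a repetitive colouring and $N\subset G$ a compact
null set. Let $f:G\setminus N\to{\cal A}\cup\{0\}$ be locally constant and zero
outside a compact set, and suppose that $w(x)=f(x^\star)$ whenever
$x^\star\notin N$. Then the sets $\Omega_i=\overline{f^{-1}(i)}$,
$i\in{\cal A}$, satisfy {\bf W1} and {\bf W2}. For every $s$ outside the null
set $N-M^\star$, the model sets $\Lambda(\Omega_i-s)$ are regular and form a
colouring locally isomorphic to $w$.}

\medskip\noindent
{\em Proof.} The set $f^{-1}(i)$ is open and relatively compact, and taking its
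closure adds only points of $N$. So $\Omega_i$ is compact, is the closure of its
interior, and has its boundary in $N$. As $M^\star+s$ avoids $N$, the sets
$\Lambda(\Omega_i-s)$ are regular and are the colour classes of
$w_s(x):=f(x^\star+s)$.

Fix a ball $B\subset\RR^d$, a compact set $K\supset N$ outside which $f$
vanishes, and a compact neighbourhood $V$ of $s$. Since $L$ is a discrete
subgroup, $x^\star+V$ meets $K$ for only finitely many $x\in M\cap B$. We can
therefore shrink $V$ until $f$ is defined and constant on $x^\star+V$ for every
$x\in M\cap B$. By density, there is a $t\in M$ with $t^\star\in V$, and any
such $t$ satisfies
\begin{equation}\label{shift}
   w_s(x)\;=\;f(x^\star+t^\star)\;=\;w(x+t)\qquad (x\in M\cap B).
\end{equation}
Thus every patch of $w_s$ occurs in $w$. Conversely, a given patch of $w$ occurs
in $B+t$ once $B$ is large, and so it occurs in $w_s$. In particular, no
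$\Omega_i$ is empty. \hfill$\square$

\section{The three-letter chain}\label{three}

Take the fixed point of $a\to ab$, $b\to abc$, $c\to abcc$ with seed $c|a$,
which occurs in the second image of $b$. The reference points are the right
endpoints of the tiles. As noted in \cite{BMS}, the chain splits into blocks
$A=ab$ and $c$ of length $3$, which obey $A\to AAc$ and $c\to Acc$.

Label the block $[3n,3n+3]$ by the odd number $m=2n+1$. Its image consists of
the blocks $3m-2$, $3m$ and $3m+2$. The first is always $A$, the last is always
$c$, and the middle one is a copy of block $m$. For non-zero $y\in\Zp3$, define
$\chi(y)=\pm1$ by $\chi(y)\equiv y\,|y|_3 \pmod 3$. Then block $m$ is $A$ if
$\chi(m)=1$, and $c$ if $\chi(m)=-1$.

A block $A$ has an $a$-point at $3n+1$ and a $b$-point at $3n+3$, while a block
$c$ has a $c$-point at $3n+3$. The colouring is therefore the restriction to
$\ZZ$ of
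\begin{equation}\label{f3}
 f(x)\;=\;\begin{cases}
   a, & x\equiv1 \pmod 3 \ \text{ and }\ \chi(2x+1)=1,\\
   b, & x\equiv0 \pmod 3 \ \text{ and }\ \chi(2x-3)=1,\\
   c, & x\equiv0 \pmod 3 \ \text{ and }\ \chi(2x-3)=-1,\\
   0, & \text{otherwise.}\end{cases}
\end{equation}
This function is locally constant on $\Zp3$ outside
$N=\{-\frac12,\frac32\}$, so the Lemma gives the windows for (i). As $N$
contains no element of $\ZZ$, we may even take $s=0$.

\section{The chair tiling}\label{chair}

We use the standard recoding by arrows \cite{BMS,EAR}. Each of the three squares
of a chair gets a diagonal arrow pointing to the inner corner of that chair. The
chairs are recovered as the triples of squares that point to a common vertex.

When a doubled chair is dissected, the central chair takes one quarter from each
of the three doubled squares, and the rest of each doubled square is a chair.
The substitution for squares is thus as follows: the quarter at the arrowhead
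keeps the arrow, and the other three point to the centre. Two steps produce all
four arrows, so this rule is primitive. Every square lies in a chair and every
chair occurs in a substituted square, so both rules define the same LI class.

Let the squares have centres $(m,n)\in\ZZ^2$, and pass to the diagonal
coordinates
\begin{equation}
   u\;=\;m+n+1,\qquad v\;=\;n-m .
\end{equation}
The centres become the points $z=(u,v)\in\ZZ^2$ with $u+v$ odd, and the arrows
become the unit vectors $(\pm1,0)$, $(0,\pm1)$. The square at $z$ inflates to
the four squares at $2z+e$, where $e$ runs through these unit vectors. An arrow
field $w$ is therefore a fixed point precisely if
\begin{equation}\label{rule}
   w(2z+e)\;=\;\begin{cases} w(z), & e\parallel w(z),\\
                             -e,   & e\perp w(z).\end{cases}
\end{equation}
We claim that a solution is
\begin{equation}\label{sine}
   w(u,v)\;=\;-\bigl(\,\sgn\sin(\pi u|v|_2),\ \sgn\sin(\pi v|u|_2)\,\bigr)
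   \qquad (uv\neq0),
\end{equation}
completed on the axes by $w(u,0)=(1,0)$ and $w(0,v)=(0,-\sgn v)$. Note that
$w(u,v)$ is a horizontal unit vector when $u$ is odd, and a vertical one when
$v$ is odd.

To check (\ref{rule}), let $e=(\pm1,0)$ and $v\ne0$. Since
$|2v|_2=\frac12|v|_2$, we have
\[
   w(2z+e)\;=\;-\Bigl(\sgn\sin\bigl(\pi(u\pm\tfrac12)|v|_2\bigr),\ 0\Bigr).
\]
If $v$ is odd, then $u$ is even and $|v|_2=1$, so this is $-e$. If $v$ is even,
then $u$ is odd, while the zeros of $t\mapsto\sin(\pi t|v|_2)$ are even
integers. Replacing $u$ by $u\pm\frac12$ then leaves the sign unchanged, and we
get $w(z)$. Both values agree with (\ref{rule}). The case $e=(0,\pm1)$, $u\ne0$
is symmetric. In the remaining cases, $z$ and $2z+e$ lie on the same half-axis,
where $w$ is constant and parallel to $e$. This proves the claim. The four
squares around $u=v=0$ form the substituted square with arrow $(1,0)$, so $w$ is
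a repetitive chair tiling.

Now $\sin(\pi u/2^k)$ depends only on $u$ modulo $2^{k+1}$. Hence (\ref{sine})
makes sense, and is locally constant, for all $(m,n)\in\Zp2\times\Zp2$ outside
\[
   N\;=\;\{m+n+1=0\}\cup\{m=n\}.
\]
These two lines are compact, and null by Fubini's theorem. The Lemma gives the
windows for (ii). It applies equally if one marks whole chairs: the chair at a
vertex is determined by the four adjacent arrows, so one only has to replace $N$
by a union of four translates.

Off the two lines, (\ref{sine}) is a closed form of the coset expansions in
\cite{BG}. Formulas based on the $2$-adic valuation are also known for the
Taylor--Socolar tiling \cite{ST}.

Although the Theorem does not need it, we can also locate the particular tiling
used in \cite{BMS}. It is a union of nested supertiles, which are in turn the
lower left, lower right, upper right and upper left quarter of the next one, and
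which point to its centre. In the coordinates $(m,n)$, the binary digits of
$s=(6,12)\sum_{j\ge0}16^j=(-\frac25,-\frac45)$ spell out this sequence of
quarters. The arrows are then forced by (\ref{rule}), because the arrow of a
quarter $e$ is parallel to $e$ and successive quarters are perpendicular. As
$s\notin N+\ZZ^2$, letting $t\to s$ in (\ref{shift}) shows that this tiling is
$w_s$.

\section{The limit-quasiperiodic chain}\label{mixed}

Let $M=\ZZ[\sqrt2\,]$ and $\lambda=2+\sqrt2$, and write $z'=p-q\sqrt2$ for the
conjugate of $z=p+q\sqrt2$. Note that $0<\lambda'<1$. Take the fixed point of
$a\to aab$, $b\to abab$ with seed $b|a$, which occurs in $abab$. Let
$\Lambda_a$ and $\Lambda_b$ be the sets of left endpoints of the two kinds of
tile, and let $\Lambda$ be their union.

The supertiles $aab$ and $abab$ have their endpoints in $\lambda\Lambda$. Each
contains exactly two tiles $a$, one starting at its beginning and one starting
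$1+\sqrt2$ before its end. Hence
\begin{equation}\label{La}
   \Lambda_a+1\;=\;\lambda\Lambda+D,\qquad D:=\{1,-\sqrt2\,\}.
\end{equation}

As in \cite{BMS}, draw $p+q\sqrt2$ at $(p,q)\in\ZZ^2$. Then $\Lambda$ is the
vertex set of a staircase through the origin, with a step to the right for each
$a$ and a step up for each $b$. The key is to consider the set $U$ of {\em all}
lattice points on the staircase or on its upper left side. In each row, $U$ is a
ray ending at the foot of a $b$-step. In each column, it is a ray starting at
the end of an $a$-step. On each line $p+q=\text{const}$, it is a ray starting at
the unique vertex on that line. With $\NN_0=\{0,1,2,\dots\}$, this says
\begin{equation}\label{rays}
   U\;=\;\Lambda_b-\NN_0\;=\;\Lambda_a+1+\sqrt2\,\NN_0
    \;=\;\Lambda+(\sqrt2-1)\,\NN_0 .
\end{equation}
Since $\lambda(\sqrt2-1)=\sqrt2$, adding $\sqrt2\,\NN_0$ to both sides of
(\ref{La}) gives
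\begin{equation}\label{key}
   U\;=\;\lambda U+D .
\end{equation}

This equation is solved by a digit expansion. The ideal $\lambda M=\sqrt2\,M$
consists of the points with even $p$, so $D$ is a complete residue system modulo
$\lambda$. Every element of the compact group
$H=\varprojlim M/\lambda^nM\supset M$ thus has a unique expansion with digits
$d_j\in D$, and we can define a continuous function $h:H\to\RR$ by
\begin{equation}\label{defh}
   h\Bigl(\,\sum_{j\ge0}d_j\lambda^j\Bigr)\;=\;\sum_{j\ge0}d_j'\,(\lambda')^j .
\end{equation}
Functions of this kind appear in \cite{MS,HS}. As $d_j'\in\{1,\sqrt2\,\}$, we
have $1+\sqrt2\le h\le2+\sqrt2$. We claim that
\begin{equation}\label{half}
   U\;=\;\{z\in M\mid z'<h(z)\}.
\end{equation}

Given $z\in M$, define $z_n\in M$ by $z_0=z$ and $z_n=d_n+\lambda z_{n+1}$ with
$d_n\in D$. This decomposition is unique, so by (\ref{key}) either all $z_n$ lie
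in $U$ or none does. Also, $h(z_n)=d_n'+\lambda'h(z_{n+1})$, whence
\begin{equation}\label{scale}
   z'-h(z)\;=\;(\lambda')^n\bigl(z_n'-h(z_n)\bigr).
\end{equation}
From $|z_{n+1}|\le(|z_n|+\sqrt2\,)/\lambda$ we get
$\limsup|z_n|\le\sqrt2/(\lambda-1)<1$. So, for large $n$, the point
$z_n=p+q\sqrt2$ satisfies either $p\le0\le q$ or $q<0<p$. Since the staircase
passes through the origin, the former quadrant lies in $U$ and the latter is
disjoint from $U$. If $z\in U$, we thus have $z_n'\le0$ for large $n$, and
(\ref{scale}) is negative. If $z\notin U$, we have $z_n'>0$ for large $n$, and
(\ref{scale}) is at least $-(\lambda')^n\max h$, which tends to $0$. This proves
(\ref{half}).

By (\ref{rays}), $z\in\Lambda_b$ means that $z\in U$ and $z+1\notin U$, while
$z\in\Lambda_a$ means that $z+1\in U$ and $z+1-\sqrt2\notin U$. Put
\[
  h_1(\xi)=h(\xi+1)-1,\qquad h_2(\xi)=h(\xi+1-\sqrt2\,)-1-\sqrt2 .
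\]
The bounds on $h$ give $0\le h_2\le h_1\le h\le\lambda$, and (\ref{half}) yields
the exact description
\begin{equation}\label{windows}
\begin{split}
  \Lambda_a&\;=\;\{z\in M\mid h_2(z)\le z'<h_1(z)\},\\
  \Lambda_b&\;=\;\{z\in M\mid h_1(z)\le z'<h(z)\}.
\end{split}
\end{equation}

Finally, take $G=\RR\times H$ and $z^\star=(z',z)$. The points $(z,z')$ form a
lattice in $\RR^2$ and $H$ is compact, so $L$ is discrete and cocompact. The
conjugate of each coset $z+\lambda^nM$ is dense in $\RR$, so $M^\star$ is dense
in $G$. Let $N\subset G$ be the union of the graphs of $h_2$, $h_1$ and $h$. It
is compact, and null by Fubini's theorem. Off $N$, let $f(t,\xi)$ be $a$ if
$h_2(\xi)<t<h_1(\xi)$, $b$ if $h_1(\xi)<t<h(\xi)$, and $0$ otherwise. This
function is locally constant and vanishes outside $[0,\lambda]\times H$. By
(\ref{windows}), the Lemma applies and gives the windows for (iii).

\section{Diffraction}\label{diffraction}

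Let $w$, $f$ and $N$ be as in the Lemma, with $M=\ZZ^d$ and $G=(\Zp p)^d$, and
let $\mu$ be the normalized Haar measure of $G$. Choose scattering strengths
$\alpha(i)\in\mathbb C$, with $\alpha(0)=0$, and put $g=\alpha\circ f$. The
autocorrelation of the Dirac comb $\sum_x\alpha(w(x))\,\delta_x$ is
$\gamma=\sum_{z\in\ZZ^d}\eta(z)\,\delta_z$, where $\eta(z)$ is the limit of the
averages of $\alpha(w(x+z))\,\overline{\alpha(w(x))}$ over growing balls. The
diffraction measure is its Fourier transform $\hat\gamma$.

For fixed $z$, the function $g(\xi+z)\overline{g(\xi)}$ is bounded, and locally
constant outside the compact null set $N\cup(N-z)$. The cosets of $p^nG$ on
which it is defined and constant therefore have total measure tending to $1$ as
$n\to\infty$. Each of them meets $\ZZ^d$ in a coset of $p^n\ZZ^d$, whose density
equals its measure. So the averages converge, uniformly in the centre of the
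ball, to
\begin{equation}
   \eta(z)\;=\;\int_G g(\xi+z)\,\overline{g(\xi)}\,d\mu(\xi).
\end{equation}
By this uniformity, all members of the LI class have the same autocorrelation.

The characters of $G$ are the continuous extensions of
$x\mapsto e^{2\pi i k\cdot x}$, with $k\in F:=\ZZ[1/p]^d$ taken modulo $\ZZ^d$.
Put $\hat g(k)=\int_G g(\xi)e^{-2\pi ik\cdot\xi}\,d\mu(\xi)$. Parseval's
identity gives the absolutely convergent series
$\eta(z)=\sum_{k\in F/\ZZ^d}|\hat g(k)|^2e^{2\pi ik\cdot z}$. Applying Poisson
summation to each term, we find
\begin{equation}
   \hat\gamma\;=\;\sum_{k\in F}|\hat g(k)|^2\,\delta_k .
\end{equation}
This is a pure point measure, and the proof of the Theorem is complete.

The amplitudes of the three-letter chain, stated in \cite{BMS}, follow at once.
Let $(\beta,\varepsilon)$ be $(-1,1)$, $(3,1)$ and $(3,-1)$ for $j=a,b,c$,
respectively. By (\ref{f3}), $f^{-1}(j)$ is the disjoint union of the cosets
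$\frac12(\beta+\varepsilon3^{r-1})+3^r\,\Zp3$ with $r\ge2$. Write $k=m/3^n$ with
$n\ge2$ as small as possible. Only the cosets with $r\ge n$ contribute, so
$\hat g(k)=\sum_j\alpha(j)A_j(k)$ with
\begin{equation}
  A_j(k)\;=\;\sum_{r\ge n}\frac{e^{-\pi ik(\beta+\varepsilon3^{r-1})}}{3^{r}}
  \;=\;\frac{e^{-\pi i\beta k}}{3^n}
       \Bigl(e^{-\varepsilon\pi im/3}+\frac{(-1)^m}{2}\Bigr).
\end{equation}

No diffraction result is claimed in \cite{BMS} for case (iii), but one now
follows from Schlottmann's theorem \cite{Sch}. That theorem implies that if
$\Omega$ satisfies {\bf W1} and {\bf W2}, then every set locally isomorphic to a
regular model set $\Lambda(\Omega)$ has pure point diffraction. By
Section~\ref{mixed}, this applies to $\Lambda_a$, $\Lambda_b$ and $\Lambda$.

\section{Comments}\label{comments}

The Lemma also covers two further examples from \cite{BMS}. The square of the
period doubling rule $a\to ba$, $b\to aa$ is $a\to aaba$, $b\to baba$. Its fixed
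point with seed $a|a$ satisfies $w(2n+1)=a$, $w(4n+2)=b$ and $w(4n)=w(n)$. For
$n\neq0$, the letter $w(n)$ thus depends only on $|n|_2$, and we may take
$G=\Zp2$ and $N=\{0\}$.

For the Robinson tiles, we need only the recursive construction of their blocks
\cite{RMR}. There are four blocks of level $n$, of side $2^n-1$, one facing in
each diagonal direction. A block of level $n+1$ consists of a middle row, a
middle column, and the four blocks of level $n$, each facing the centre. We
consider the tilings whose patches all occur in blocks. The matching rules
admit other tilings as well, but those are not repetitive \cite{GJS}.

Let $w$ be a subsequential limit of growing blocks centred at the origin. For
each $n$, the rows and columns with index divisible by $2^n$ cut $w$ into blocks
of level $n$. Being the corners of blocks of level $n+1$, these repeat with
period $2^{n+1}$. Hence $w$ is repetitive, and $w(x,y)$ depends only on $(x,y)$
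modulo $2^{n+1}$ whenever $2^n$ divides neither $x$ nor $y$. So the Lemma and
Section~\ref{diffraction} apply, with $N$ the union of the two axes of
$\Zp2\times\Zp2$. The use of $2$-adic shifts of a central Robinson tiling is
found in \cite{Levin}. In \cite{GJS}, the model set property is derived from a
substitution on $208$ tiles and the theorem of \cite{LM}.

The arguments above use special features of the examples, and do not replace the
general theories of \cite{LM,Sing,MT}. For the three-letter chain, we have only
made direct use of a recoding that is already in \cite{BMS}. For the chair, one
substitution into (\ref{sine}) replaces both the construction of the cosets and
the computation of their total measure. The largest saving is in the mixed case.
There, the coupled recursions for $\Lambda_a$ and $\Lambda_b$ involve seven
affine maps, and the interior and boundary of their attractor need separate
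arguments. Equation (\ref{key}) involves one set and one map for each residue
class, which is why the boundaries come out as graphs. The passage from the
staircase to the region beside it was suggested by the action of substitutions
on two-dimensional cells in \cite{SAI}.

\end{document}
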